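\documentclass[10pt,twoside,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[left=3.2cm,right=3.2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\scp}[1]{\langle #1 \rangle}
\newcommand{\set}[1]{\{ #1 \}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Sp}{\mathbb{S}^{n-1}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\nd}{\partial_{\nu}}
\DeclareMathOperator{\supp}{supp}
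\DeclareMathOperator{\sgn}{sgn}
\newlist{steps}{enumerate}{1}
\setlist[steps]{wide=\parindent,label=(\roman*)}

\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title{{\fontsize{12}{15}\bfseries\uppercase{Which surfaces admit an exact back-projection formula for the wave equation?}}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the detector surfaces from which the initial data of the wave equation in $\R^n$, $n\geq2$, can be recovered by exact filtered back-projection. A formula may use arbitrary weights and any finite number of temporal convolution filters (of zero phase if $n$ is even). It is only required to hold at one point and up to a smooth kernel. For Dirichlet and for Neumann traces, we show that such a formula forces the detector set to contain the zero set of a hyperbolic polynomial. Conversely, every such zero set carries explicit exact formulas. In particular, ellipsoids are the only compact connected surfaces, convex or not, that admit a formula. For mixed traces with constant nonzero coefficients, the ball is the only bounded smooth convex domain that does.
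\end{abstract}

\section{Introduction}

Photoacoustic tomography (PAT) forms an image of an object from the sound it emits after a short pulse of light. In a homogeneous medium the pressure $u$ satisfies
\begin{equation}\label{eq:wave}
\begin{aligned}
(\partial_t^2-\Delta)u(x,t)&=0 &\quad&\text{for }(x,t)\in\R^n\times(0,\infty),\\
u(x,0)&=f(x) &&\text{for }x\in\R^n,\\
(\partial_tu)(x,0)&=0 &&\text{for }x\in\R^n,
\end{aligned}
\end{equation}
where $n\geq2$ and the image $f$ is smooth and compactly supported. Detectors on a surface $\Gamma$ record
\begin{equation}\label{eq:data}
u_{a,b}(y,t)\coloneqq au(y,t)+b\nd u(y,t),\qquad (y,t)\in\Gamma\times(0,\infty),
\end{equation}
with constants $(a,b)\neq(0,0)$. One speaks of the Dirichlet trace if $b=0$, of the Neumann trace if $a=0$, and of a mixed trace otherwise. The most explicit way to recover $f(x)$ is filtered back-projection: the signals are filtered in time, evaluated at the travel time $\norm{x-y}$, and summed over $y\in\Gamma$ with suitable weights. For which $\Gamma$ this can be made exact is a long-standing question; see \cite{KucKun08,Hal14,AgrKun23}.

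For Dirichlet traces, exact formulas are known for spheres \cite{FinPatRak04,XuWan05,FinHalRak07,Kun07}, ellipsoids \cite{Nat12,Pal12,Hal14,Sal14} and certain unbounded quadrics \cite{HalPer15}. Palamodov \cite{Pal14} found formulas for a class of algebraic hypersurfaces of arbitrary degree, which he called oscillatory. They are zero sets of hyperbolic polynomials. Much less is known in the opposite direction. Haltmeier \cite{Hal14} expressed the belief that no back-projection formula is exact on general domains. Agranovsky and Kunyansky \cite{AgrKun23} proved that one particular formula, the universal back-projection, is exact on a bounded smooth convex domain only if the domain is an ellipsoid. This leaves open whether other weights or filters succeed on other surfaces, and they asked for the largest class of surfaces on which the other known formulas hold.

Our starting point is the work of Dreier and Haltmeier \cite{DreHal20} in the plane. They obtained a formula for Neumann traces that is exact on ellipses, and a formula for mixed traces on circles. Both were extended to all dimensions in \cite{DreHal21,DreHal22}. The paper \cite{DreHal20} closes with the problem of finding formulas for Neumann and mixed traces on further quadrics and on non-convex domains.

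Here we answer these questions for the whole class of formulas described in Definition~\ref{def:formula}. In Section~\ref{sec:necessary} we prove that a formula at a single point forces $\Gamma$ to contain a hyperbolic algebraic hypersurface. Neither convexity nor boundedness is assumed, and for Dirichlet traces no smoothness either. Section~\ref{sec:sufficient} gives the converse, which extends the Neumann formula of \cite{DreHal20} to every hyperbolic hypersurface. In Section~\ref{sec:convex} we deduce the classification of convex and of compact connected surfaces. In Section~\ref{sec:mixed} we show that mixed traces single out the ball among bounded smooth convex domains. Section~\ref{sec:examples} contains examples.

The proofs build on several earlier ideas. Koldobsky, Merkurjev and Yaskin \cite{KolMerYas17} showed how vanishing derivatives of a Radon transform produce a sequence of polynomials. Boman \cite{Bom21a,Bom21b} used linear recurrences between moment polynomials to prove that, if a nonzero compactly supported distribution has its Radon transform supported on the tangent planes of a convex body, then the body is an ellipsoid. Lemma~\ref{lem:moments} is a version of his theorem with any number of sheets. The residue argument in Section~\ref{sec:sufficient} is the one behind Arnold's extension of Newton's shell theorem \cite{Arn85}, whose relevance to PAT was recognized in \cite{Pal14}.

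\section{Notation and auxiliary results}

\subsection{Notation}

We write $y\cdot z$ for the Euclidean inner product, $\hat y\coloneqq y/\norm y$, and $\scp{\cdot,\cdot}$ for the action of a distribution. Surface measure is denoted by $\sigma$, and on the unit sphere $\Sp$ simply by $d\omega$ or $d\theta$. The solution $u$ of \eqref{eq:wave} is extended as an even function of $t$.

Throughout, $\Gamma\subset\R^n$ is closed and nonempty, $x\notin\Gamma$ is the reconstruction point, and $r_0\coloneqq\operatorname{dist}(x,\Gamma)$. We assume that
\begin{equation}\label{eq:finite}
\Gamma\cap(x+\R\omega)\text{ is finite for almost every }\omega\in\Sp.
\end{equation}
This holds if $\Gamma$ has finite $(n-1)$-dimensional Hausdorff measure, if it bounds a convex domain containing $x$, or if it lies in the zero set of a polynomial not vanishing at $x$. It implies that $\Gamma$ has Lebesgue measure zero. By $\Gamma_{\mathrm{reg}}$ we denote the set of points near which $\Gamma$ is a $C^\infty$ hypersurface, and by $\nu$ a measurable unit normal field on $\Gamma_{\mathrm{reg}}$. On the boundary of a convex domain, $\nu$ points outward.

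A nonconstant real polynomial $\Psi$ is \emph{hyperbolic with respect to $x$} if $\Psi(x)\neq0$ and $t\mapsto\Psi(x+t\omega)$ has only real roots for every $\omega\in\Sp$. Its real zero set is denoted by $Z_\Psi$. The component $\Omega_\Psi$ of $\R^n\setminus Z_\Psi$ that contains $x$ is called the \emph{cavity}.

Let $\chi_+^\beta(s)=s_+^\beta/\beta!$, continued analytically in $\beta$, so that $(\chi_+^\beta)'=\chi_+^{\beta-1}$ and $\chi_+^{-1}=\delta$. For $t>0$, the fundamental solution of the wave equation is
\begin{equation}\label{eq:green}
G(y,t)=c_n\chi_+^{(1-n)/2}(t^2-\norm y^2),\qquad c_n\coloneqq\tfrac12\pi^{(1-n)/2};
\end{equation}
see \cite[Sections 3.2 and 6.2]{Hor90}. For integers $j\geq0$ and $s>0$ we define the Abel-type transforms
\[
\A_jg(y,s)\coloneqq\int_0^\infty\chi_+^{(n-3)/2-j}(t^2-s)\,g(y,t)\,dt=(-\partial_s)^j\A_0g(y,s).
\]
For $n=2$, the function $\sqrt\pi\,\A_0g(y,\norm{x-y}^2)$ is the inner integral in the formulas of \cite{DreHal20}.

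A \emph{filter} is an even distribution $h$ on $\R$ with support in $(-r_0,r_0)$. It acts by convolution in $t$. A \emph{weight of order $j$} is a locally finite complex measure $w$ on $\Gamma$, concentrated on $\Gamma_{\mathrm{reg}}$ if $b\neq0$, such that
\begin{equation}\label{eq:weight}
\int_\Gamma\frac{\abs a\norm{y-x}+\abs b\,(1+\abs{\nu\cdot(y-x)})}{\norm{y-x}^{j+2}}\,d\abs w(y)<\infty.
\end{equation}
Condition \eqref{eq:weight} makes the integrals below converge absolutely. It is void for compact $\Gamma$.

\begin{definition}\label{def:formula}
The set $\Gamma$ \emph{admits a back-projection formula at $x$} for the data \eqref{eq:data} if there are finitely many integers $j_i\geq0$, weights $w_i$ of order $j_i$, filters $h_i$, and a smooth function $R$, such that
\begin{equation}\label{eq:formula}
f(x)=\sum_i\int_\Gamma\A_{j_i}(h_i*u_{a,b})(y,\norm{x-y}^2)\,dw_i(y)+\int_{\R^n}R(z)f(z)\,dz
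\end{equation}
for all smooth $f$ supported in some fixed neighborhood of $x$.
\end{definition}

\begin{remark}\label{rem:scope}
All ingredients of \eqref{eq:formula} may depend on $\Gamma$ and $x$ in any way. The following observations describe the scope of the definition.
\begin{enumerate}[label=(\alph*)]
\item By Lemma~\ref{lem:kernel} below, the formulas of \cite{FinPatRak04,XuWan05,FinHalRak07,Nat12,Hal14,DreHal20,DreHal21} are of this form with $h_i=\delta$ and $R=0$. To see this, one carries out derivatives in $x$ under the integral and integrates by parts in time or radius.
\item If $n$ is odd, evenness of the filters is no restriction. For $j=(n-1)/2$ we have
\[
g(y,t)=2t\,\A_jg(y,t^2),\qquad \partial_tg(y,t)=2\A_jg(y,t^2)-4t^2\A_{j+1}g(y,t^2).
\]
Moreover, every distribution supported in $(-r_0,r_0)$ equals $h_1+h_2'$ with filters $h_1,h_2$. For compact $\Gamma$, the class therefore contains every delay-and-sum formula $f(x)=\sum_i\int_\Gamma(h_i*u_{a,b})(y,\norm{x-y})\,dw_i(y)$ with such distributions $h_i$.
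\item Let $\Gamma$ be compact, and regard a term of \eqref{eq:formula} as the data integrated against a kernel in $(y,t)$, $t>0$. Since $G$ is smooth off the light cone, the part of this kernel away from the set $t=\norm{x-y}$ contributes only to $R$, and so does any smooth kernel on a bounded time interval. Hence the class also covers smooth truncation in time, and longer filters applied to the signal on $t>0$.
\end{enumerate}
\end{remark}

\subsection{Auxiliary results}

Let $\kappa$ be the distribution on $\R$ with Fourier transform $\hat\kappa(\tau)=(-i\sgn\tau)^{n-1}$, that is,
\[
\kappa=(-1)^{(n-1)/2}\,\delta\quad(n\text{ odd}),\qquad \kappa(s)=(-1)^{(n-2)/2}\,\mathrm{p.v.}\frac1{\pi s}\quad(n\text{ even}).
\]
The derivative $\kappa^{(j)}$ is homogeneous of degree $-j-1$ and has the parity of $j+n-1$. For $y\notin\supp f$ we put
\[
P_jf(y)\coloneqq\int_{\R^n}f(z)\,\kappa^{(j)}(\norm{z-y}^2-\norm{x-y}^2)\,dz.
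\]
The first lemma expresses the transformed data through these integrals. Kernels of this kind are also the basis of \cite{Pal12,Ngu13}.

\begin{lemma}\label{lem:kernel}
Let $f\in C_c^\infty(\R^n)$ and $y\notin\supp f$. Then
\begin{equation}\label{eq:kernel}
\A_ju(y,s)=c_n\int_{\R^n}f(z)\,\kappa^{(j)}(\norm{z-y}^2-s)\,dz.
\end{equation}
In particular, $\A_ju(y,\norm{x-y}^2)=c_nP_jf(y)$ and
\begin{equation}\label{eq:kernelN}
\begin{aligned}
\A_j(\nd u)(y,\norm{x-y}^2)&=2c_n\int_{\R^n}f(z)\,\nu\cdot(y-z)\,\kappa^{(j+1)}(\norm{z-y}^2-\norm{x-y}^2)\,dz\\
&=c_n\bigl(\nd P_jf(y)+2\nu\cdot(y-x)\,P_{j+1}f(y)\bigr).
\end{aligned}
\end{equation}
If $f$ ranges over a bounded subset of $C_c^\infty(\R^n\setminus\Gamma)$ and $x$ over a compact set, then
\begin{equation}\label{eq:decay}
\abs{P_jf(y)}+(1+\norm y)\norm{\nabla P_jf(y)}\leq C(1+\norm y)^{-j-1},\qquad y\in\Gamma.
\end{equation}
\end{lemma}

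\begin{proof}
\begin{steps}
\item Put $\gamma\coloneqq(n-1)/2$, and let $F\in C_c^\infty((0,\infty))$ be the density of the image of $f\,dz$ under $z\mapsto\norm{z-y}^2$. From $u=\partial_tG*f$ and \eqref{eq:green} we get $u(y,t)=2c_nt\,U(t^2)$, where $U\coloneqq\chi_+^{-\gamma-1}*F$ is smooth and $U(p)=O(p^{-\gamma-1})$. Thus
\[
\A_0u(y,s)=\lim_{\varepsilon\searrow0}c_n\int_\R e^{-\varepsilon(p-s)}\chi_+^{\gamma-1}(p-s)\,U(p)\,dp.
\]
The Fourier transform in $s$ of this integral is $(\varepsilon-i\tau)^{-\gamma}(i\tau)^\gamma\hat F(\tau)$. It is dominated by $\abs{\hat F}$ and tends to $\hat\kappa(-\tau)\hat F(\tau)$. This proves \eqref{eq:kernel} for $j=0$. Differentiation in $s$ gives the general case, and differentiation in $y$ gives \eqref{eq:kernelN}.

\item The functions $z\mapsto(\norm{z-y}^2-\norm{x-y}^2)/(1+\norm y)$ with $y\in\Gamma$ are bounded in $C^\infty$ near $\supp f$, and their gradients are bounded away from zero there. The images of $f\,dz$ under them thus have densities in a bounded subset of $C_c^\infty(\R)$. The bound for $P_jf$ now follows from the homogeneity of $\kappa^{(j)}$. The bound for the gradient follows from $\nabla P_jf=2P_{j+1}((x-\cdot)f)$.\qedhere
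\end{steps}
\end{proof}

By a \emph{harmonic} $Y$ of degree $l$ we mean a real homogeneous harmonic polynomial of degree $l$ with norm one in $L^2(\Sp)$.

\begin{lemma}\label{lem:funk}
Let $Y$ be a harmonic of degree $l$. For $\abs p<\norm y$,
\[
V(y,p)\coloneqq\int_{\Sp}\kappa(p-y\cdot\theta)\,Y(\theta)\,d\theta=\sum_{k\geq0}V_k(y)\frac{p^k}{k!},\qquad V_k(y)=\lambda_k\norm y^{-k-1}Y(\hat y).
\]
Here $\lambda_k\neq0$ if and only if $l+n-3-k$ is a nonnegative even integer. Moreover, $\Delta V_k=V_{k+2}$.
\end{lemma}

\begin{proof}
By the Funk--Hecke formula, $V(y,p)=\norm y^{-1}Y(\hat y)\Lambda(p/\norm y)$. Here $\Lambda$ is the convolution of $\kappa$ with $C_l(t)(1-t^2)_+^{(n-3)/2}$, and $C_l$ is a polynomial of exact degree $l$ with the parity of $l$. On $(-1,1)$ the function $\Lambda$ is a polynomial of exact degree $l+n-3$ with the parity of its degree; it is zero if $l+n-3<0$. For odd $n$ this is obvious. For even $n$ it follows by expanding $C_l(t)(1-t^2)^{(n-2)/2}$ in Chebyshev polynomials $\mathsf T_k$ and using the classical identity
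\[
\frac1\pi\,\mathrm{p.v.}\int_{-1}^1\frac{\mathsf T_k(t)}{(t-p)\sqrt{1-t^2}}\,dt=\mathsf U_{k-1}(p),\qquad\abs p<1,
\]
where $\mathsf U_{k-1}$ is the Chebyshev polynomial of the second kind and $\mathsf U_{-1}=0$.

As a superposition of plane waves, $V$ satisfies $\Delta_yV=\partial_p^2V$. Hence $\Delta V_k=V_{k+2}$. Since the leading coefficient of $\Lambda$ is nonzero, no lower coefficient of the same parity can vanish.
\end{proof}

The next lemma is the source of the hyperbolic polynomial.

\begin{lemma}\label{lem:moments}
Let $g$ be a compactly supported distribution on $\Sp\times\R$, in the variables $(\omega,s)$, whose support is not contained in $\set{s=0}$. Assume the following:
\begin{enumerate}[label=\textup{(\alph*)}]
\item For every $m\geq0$, the distribution $\varphi\mapsto\scp{g,\varphi(\omega)s^m}$ is the restriction to $\Sp$ of a homogeneous polynomial $p_m$ of degree $m+2n$.
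\item For almost every $\omega$, the set $\set{s\mid(\omega,s)\in\supp g}$ is finite.
\end{enumerate}
Then there is a polynomial $\Psi$, hyperbolic with respect to $0$, such that
\begin{equation}\label{eq:suppg}
\supp g\cap\set{s\neq0}=\set{(\omega,s)\mid s\neq0,\ \Psi(\omega/s)=0}.
\end{equation}
Moreover, $\scp{g,\Theta}=\int_{\Sp}\scp{g_\omega,\Theta(\omega,\cdot)}\,d\omega$ with compactly supported distributions $g_\omega$ on $\R$, and there is a polynomial $B$ such that
\begin{equation}\label{eq:cauchy}
\Bigl\langle g_\omega,\frac1{\zeta-s}\Bigr\rangle=\zeta^{2n-1}\frac{B(\omega/\zeta)}{\Psi(\omega/\zeta)},\qquad\omega\in\Sp,\ \zeta\in\C\setminus\R.
\end{equation}
\end{lemma}

\begin{proof}
\begin{steps}
\item We first construct the $g_\omega$. Choose $\varrho$ with $\supp g\subset\set{\abs s<\varrho}$. Let $W_L(\omega,\theta)$ be the reproducing kernel of the polynomials of degree at most $L$ on $\Sp$. Each of its $C^k$ norms grows polynomially in $L$. From $p_m(\omega)=\scp{g,W_{m+2n}(\omega,\cdot)s^m}$ we therefore get $\abs{p_m}\leq C\varrho^m$ on $\Sp$. Hence the Fourier transform of $g$ in $s$ is the continuous function
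\[
\Phi(\omega,\tau)=\sum_{m\geq0}\frac{(-i\tau)^m}{m!}\,p_m(\omega).
\]
For $L\coloneqq\lceil2e\varrho\abs\tau\rceil$, the sum $\Phi_1$ of the terms with $m>L$ is bounded by $C2^{-L}$. The remaining terms are reproduced by $W_{L+2n}$, so
\[
\Phi(\omega,\tau)=\scp{g,W_{L+2n}(\omega,\cdot)e^{-i\tau s}}+\Phi_1(\omega,\tau)-\int_{\Sp}W_{L+2n}(\omega,\theta)\Phi_1(\theta,\tau)\,d\theta.
\]
Thus $\Phi$ grows at most polynomially in $\tau$, uniformly in $\omega$. Let $g_\omega$ be the inverse Fourier transform of $\Phi(\omega,\cdot)$. It depends continuously on $\omega$, and $g$ is the integral of the $g_\omega$. Consequently,
\begin{equation}\label{eq:slices}
\supp g=\overline{\set{(\omega,s)\mid s\in\supp g_\omega}}\qquad\text{and}\qquad\scp{g_\omega,s^m}=p_m(\omega).
\end{equation}

\item By polarization, the bound on $p_m$ extends to the unit ball of $\C^n$ with a larger $\varrho$. Hence $Q\coloneqq\sum_mp_m$ is holomorphic near $0\in\C^n$. We claim that $Q$ is rational.

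By (b), almost every $g_\omega$ is annihilated by a nonzero polynomial in $s$. Its moments then satisfy a linear recurrence, and the Hankel matrix $(p_{m+k}(\omega))_{m,k\geq0}$ has finite rank. For some $D$, the rank is at most $D$ on a subset of $\Sp$ of positive measure. The minors of size $D+1$ are homogeneous polynomials, so they vanish identically. Thus there are polynomials $\alpha_0,\dots,\alpha_D$, not all zero, with $\sum_k\alpha_kp_{m+k}=0$ for all $m\geq0$. This says that $Q(ty)\sum_k\alpha_k(y)t^{D-k}$ is a polynomial in $(y,t)$. Fixing a generic $t\neq0$ proves the claim.

Write $Q=B/\Psi$ with coprime complex polynomials. Since $Q$ is holomorphic at $0$, we may assume $\Psi(0)=1$. Expansion in $1/\zeta$ gives \eqref{eq:cauchy} for large $\zeta$, and by analytic continuation on $\C\setminus\supp g_\omega$.

\item The common complex zeros of $B$ and $\Psi$ form a set of dimension at most $n-2$ that does not contain $0$. For $\omega$ in a dense subset of $\Sp$, the line $\C\omega$ misses this set. The singular points of the Cauchy transform of $g_\omega$ are exactly the points of $\supp g_\omega$. For these $\omega$, the solutions $\zeta\in\C\setminus\set0$ of $\Psi(\omega/\zeta)=0$ are therefore exactly the nonzero points of $\supp g_\omega$. In particular, they are real.

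By Hurwitz's theorem, for an arbitrary $\omega$ every root of $t\mapsto\Psi(t\omega)$ is a limit of roots belonging to this dense set of directions. So all roots are real, and $\Psi(0)=1$ shows that $\Psi$ is real. The same approximation and \eqref{eq:slices} give the inclusion $\supset$ in \eqref{eq:suppg}. The opposite inclusion follows from \eqref{eq:cauchy} and \eqref{eq:slices}. Finally, $\Psi$ is nonconstant because the set \eqref{eq:suppg} is not empty.\qedhere
\end{steps}
\end{proof}

We also need some standard facts about hyperbolic polynomials. Removing repeated factors changes neither hyperbolicity nor the zero set.

\begin{lemma}\label{lem:hyperbolic}
Let $\Psi$ be square-free, of degree $d$ and hyperbolic with respect to some point.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The cavity $\Omega_\Psi$ is convex, and $\Psi$ is hyperbolic with respect to each of its points.
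\item At each $y\in Z_\Psi$ with $\nabla\Psi(y)\neq0$, the normal $\nu$ can be oriented so that $\nu\cdot(y-v)>0$ for all $v\in\Omega_\Psi$.
\item Almost every line through a point $v\in\Omega_\Psi$ meets $Z_\Psi$ in exactly $d$ points, and
\begin{equation}\label{eq:area}
\int_{Z_\Psi}\frac{1+\nu\cdot(y-v)}{\norm{y-v}^n}\,d\sigma(y)<\infty.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is G\aa rding's theorem \cite{Gar59}, applied to the homogenization of $\Psi$.

For (b), suppose that $t\mapsto\Psi(v+t(y-v))$ had a root of multiplicity $m\geq2$ at $t=1$. If $y$ is replaced by $y+\varepsilon\nabla\Psi(y)$, the nearby roots satisfy $(t-1)^m=c\varepsilon(1+o(1))$ with $c\neq0$. For at least one sign of $\varepsilon$ some of them are not real, which contradicts (a). Hence $(y-v)\cdot\nabla\Psi(y)\neq0$, and its sign is constant on the connected set $\Omega_\Psi$.

For (c), note that the complex set $\set{\Psi=0,\nabla\Psi=0}$ has dimension at most $n-2$. Its real points form a $\sigma$-null set, and almost every line through $v$ avoids it. On almost every such line $\Psi$ has degree $d$, and its roots are simple by (b). Radial projection from $v$ gives $\int_{Z_\Psi}\nu\cdot(y-v)\norm{y-v}^{-n}d\sigma=d\,\sigma(\Sp)/2$. Almost every line parallel to a coordinate axis meets $Z_\Psi$ in at most $d$ points. Hence the part of $Z_\Psi$ in a ball of radius $r$ has area $O(r^{n-1})$, and \eqref{eq:area} follows.
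\end{proof}

\section{Main results}

\subsection{Necessary condition for general detector sets}\label{sec:necessary}

Our principal result shows that a back-projection formula at one point forces a global algebraic structure on the detector set.

\begin{theorem}\label{thm:necessary}
Let $n\geq2$, let $\Gamma\subset\R^n$ be closed, and let $x\notin\Gamma$ satisfy \eqref{eq:finite}. If $ab\neq0$, assume in addition that $\nu\cdot(y-x)\neq0$ on $\Gamma_{\mathrm{reg}}$. If $\Gamma$ admits a back-projection formula at $x$ for the data $u_{a,b}$, then $\Gamma\supset Z_\Psi$ for a polynomial $\Psi$ that is hyperbolic with respect to $x$.
\end{theorem}

For the proof we take $x=0$ and denote by $\B$ the open ball of radius $r_0$ about $0$. A distribution $K$ on $\B$ is called an \emph{elementary kernel} if there are weights $w_0,\dots,w_J$, with $w_j$ of order $j$, such that
\[
\scp{K,f}=\frac1{c_n}\sum_{j=0}^J\int_\Gamma\A_ju_{a,b}(y,\norm y^2)\,dw_j(y),\qquad f\in C_c^\infty(\B).
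\]
Put $w_{-1}=w_{J+1}=0$. By Lemma~\ref{lem:kernel},
\begin{equation}\label{eq:T}
\scp{K,f}=\sum_{j=0}^{J+1}\scp{T_j,P_jf},\qquad\scp{T_j,\psi}\coloneqq\int_\Gamma(a\psi+b\nd\psi)\,dw_j+2b\int_\Gamma(\nu\cdot y)\,\psi\,dw_{j-1}.
\end{equation}
By \eqref{eq:weight}, the functional $T_j$ is bounded on the functions with $\abs\psi+\norm y\norm{\nabla\psi}\leq\norm y^{-j-1}$ on $\Gamma$. In view of \eqref{eq:decay}, any choice of weights therefore defines a distribution $K$.

If $K$ is elementary, then so is $\Delta K$. Indeed, Euler's relation for $\kappa^{(j+1)}$ gives
\[
\Delta_z\bigl[\kappa^{(j)}(\norm{z-y}^2-s)\bigr]=\bigl((2n-4j-8)\kappa^{(j+1)}+4s\kappa^{(j+2)}\bigr)(\norm{z-y}^2-s),
\]
and $w_j$ and $\norm y^2w_j$ are weights of orders $j+1$ and $j+2$, respectively.

For a harmonic $Y$ we define the projection
\[
\Pi_Yf(r\theta)\coloneqq Y(\theta)\int_{\Sp}f(r\omega)Y(\omega)\,d\omega.
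\]
By Schur orthogonality, $\Pi_Yf$ is an integral of the rotated copies of $f$ against a matrix coefficient of $O(n)$. Thus $\Pi_Y$ acts on distributions on $\B$, preserves smoothness near $0$, and commutes with $\Delta$ and with radial convolutions. The point of the next lemma is that each $\Pi_YK$ consists of finitely many homogeneous terms.

\begin{lemma}\label{lem:components}
Let $K$ be an elementary kernel and $Y$ a harmonic of degree $l$. For $0<r<r_0$,
\begin{equation}\label{eq:components}
\Pi_YK(r\theta)=\sum_k\beta_k\,r^{k-1}Y(\theta),\qquad\beta_k=\frac1{2^{k+1}}\sum_{j\geq\max\set{0,-k}}\frac{\scp{T_j,V_{k+2j}}}{4^j\,(k+j)!},
\end{equation}
where $k$ runs through the integers with $\abs k\leq l+n-3$ and $k\equiv l+n-3\pmod2$. Moreover, there are an integer $p\geq0$ and a polynomial $c$ such that $\Delta^p\Pi_YK=c(\Delta)Y(\partial)\delta$ on $\B$.
\end{lemma}

\begin{proof}
Let $f(r\theta)=\phi(r)Y(\theta)$ with $\phi\in C_c^\infty((0,r_0))$. Since $\norm{r\theta-y}^2-\norm y^2=2r(r/2-y\cdot\theta)$, Lemma~\ref{lem:funk} gives
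\begin{align*}
P_jf(y)&=\int_0^{r_0}\phi(r)\,(2r)^{-j-1}(\partial_p^jV)(y,r/2)\,r^{n-1}dr\\
&=\sum_{i\geq0}\frac{V_{i+j}(y)}{2^{i+j+1}\,i!}\int_0^{r_0}\phi(r)\,r^{i-j-1}\,r^{n-1}dr.
\end{align*}
The sum is finite. Inserting it into \eqref{eq:T} and setting $k=i-j$ yields \eqref{eq:components}. The restrictions on $k$ hold because $\abs k\leq i+j$ and $k\equiv i+j\pmod 2$.

We have $\Delta(r^eY(\theta))=(e-l)(e+l+n-2)\,r^{e-2}Y(\theta)$. Each exponent $e=k-1$ in \eqref{eq:components} exceeds $2-n-l$ by a nonnegative even integer. Hence $\Delta^p\Pi_YK$ is supported at $0$ for large $p$. It is also fixed by $\Pi_Y$, so it has the stated form.
\end{proof}

This finiteness allows us to replace arbitrary filters by differential operators.

\begin{prop}\label{prop:filters}
Suppose that $\Gamma$ admits a back-projection formula at $0$. Then there is an elementary kernel $K$ such that $\Pi_YK$ is smooth on $\B$ for every harmonic $Y$ of positive degree, while the radial part of $K$ is not zero.
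\end{prop}

\begin{proof}
\begin{steps}
\item Since $h_i$ is even, $h_i*u$ solves \eqref{eq:wave} with initial datum $H_i*f$, where $H_i$ is the radial distribution with Fourier transform $\hat h_i(\norm\cdot)$. By finite speed of propagation, $H_i$ has compact support in $\B$. So \eqref{eq:formula} states that
\begin{equation}\label{eq:conv}
\delta-\sum_iH_i*K_i\quad\text{is smooth near }0,
\end{equation}
with elementary kernels $K_i$.

Let $\mathcal M$ be the space of germs at $0$ of radial distributions, modulo smooth germs. It is a module over the polynomial ring $\C[\Delta]$, and it is torsion-free by elliptic regularity. If $H$ is radial and $Y(\partial)H$ is smooth near $0$, then the class $[H]\in\mathcal M$ vanishes. Indeed, the average of $Y(\partial)^2H$ over all rotations is a positive multiple of $\Delta^lH$, where $l=\deg Y$.

\item For each $Y$, Lemma~\ref{lem:components} provides $p=p(Y)$ and polynomials $c_{i,Y}$ with $\Delta^p\Pi_YK_i=c_{i,Y}(\Delta)Y(\partial)\delta$ for all $i$. Let $Y_0$ be a constant harmonic. Applying $\Delta^p\Pi_Y$ to \eqref{eq:conv} and using (i), we obtain
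\begin{equation}\label{eq:relations}
\sum_ic_{i,Y}(\Delta)[H_i]=0\quad(\deg Y\geq1),\qquad Y_0\sum_ic_{i,Y_0}(\Delta)[H_i]=\Delta^{p(Y_0)}[\delta].
\end{equation}

\item The submodule of $\mathcal M$ generated by $[\delta]\neq0$ and the $[H_i]$ is finitely generated and torsion-free over a principal ideal domain. It is therefore free, and it has a homomorphism to $\C[\Delta]$ that sends $[\delta]$ to some $\pi(\Delta)\neq0$. Let $\pi_i(\Delta)$ be the image of $[H_i]$, and consider the elementary kernel $K\coloneqq\sum_i\pi_i(\Delta)K_i$. Applying the homomorphism to \eqref{eq:relations} shows that on $\B$
\[
\Delta^{p(Y)}\Pi_YK=0\quad(\deg Y\geq1),\qquad\Delta^{p(Y_0)}\Pi_{Y_0}K=\Delta^{p(Y_0)}\pi(\Delta)\delta\neq0.
\]
The claim follows by elliptic regularity.\qedhere
\end{steps}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:necessary}]
Let $K$ be the kernel of Proposition~\ref{prop:filters}, with weights $w_0,\dots,w_J$ and $w_J\neq0$. Put $N\coloneqq J$ if $b=0$ and $N\coloneqq J+1$ otherwise, so that $T_j=0$ for $j>N$.
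\begin{steps}
\item We combine the weights into one distribution. With the Euler operator $E\coloneqq y\cdot\nabla$, let
\begin{equation}\label{eq:mu}
L_j\coloneqq4^{-j}\Delta^j\prod_{i=j}^{N-1}(i-E),\qquad\scp{\mu,\psi}\coloneqq\sum_{j=0}^N\scp{T_j,L_j\psi}.
\end{equation}
The operator $L_j$ has order $N+j$, and $\supp\mu\subset\Gamma$. We use \eqref{eq:mu} for all $\psi$ for which the right-hand side is defined. On functions that are homogeneous of degree $-k-1$, with $k\geq0$, the product in \eqref{eq:mu} acts as multiplication by $(k+N)!/(k+j)!$. Since $\Delta^jV_k=V_{k+2j}$, comparison with \eqref{eq:components} gives
\[
\scp{\mu,V_k}=2^{k+1}(k+N)!\,\beta_k,\qquad k\geq0.
\]
If $Y$ has degree $l\geq1$, then $\Pi_YK$ is smooth and hence $O(r^l)$ at the origin. So $\beta_k=0$ for $k\leq l$. As $l-1\leq l+n-3$, Lemma~\ref{lem:funk} yields
\begin{equation}\label{eq:vanish}
\scp{\mu,\norm y^{-k-1}Y(\hat y)}=0\qquad\text{if }0\leq k\leq l-1\text{ and }k\equiv l+n-1\pmod2.
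\end{equation}

\item Next we pass to the variables $(\omega,s)$ with $y=\omega/s$. For $\Theta\in C^\infty(\Sp\times\R)$ define
\begin{equation}\label{eq:g}
\scp{g,\Theta}\coloneqq\scp{\mu,\psi_\Theta},\qquad\psi_\Theta(y)\coloneqq\norm y^{-n}\bigl(\Theta(\hat y,\norm y^{-1})+\Theta(-\hat y,-\norm y^{-1})\bigr).
\end{equation}
On $\norm y\geq r_0$ we have $\abs{L_j\psi_\Theta}+\norm y\norm{\nabla L_j\psi_\Theta}\leq C\norm y^{-n-2j}$, where $C$ is controlled by finitely many derivatives of $\Theta$ on $\abs s\leq1/r_0$. Thus $g$ is a compactly supported distribution. A point $(\omega,s)$ with $s\neq0$ belongs to $\supp g$ if and only if $\omega/s\in\supp\mu$. By \eqref{eq:finite}, hypothesis (b) of Lemma~\ref{lem:moments} holds.

Furthermore, for a harmonic $Y$ of degree $l$,
\[
\scp{g,Y(\omega)s^m}=(1+(-1)^{l+m})\scp{\mu,\norm y^{-m-n}Y(\hat y)}.
\]
By \eqref{eq:vanish} with $k=m+n-1$, this vanishes unless $l<m+n$ and $l\equiv m\pmod2$. Multiplying the remaining harmonics by even powers of the norm, we obtain hypothesis (a).

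If $\mu\neq0$, then Lemma~\ref{lem:moments} gives $Z_\Psi=\supp\mu\subset\Gamma$, as claimed. It remains to rule out $\mu=0$.

\item Suppose that $\mu=0$ and $b=0$. Then $T_j=aw_j$, and for $J=0$ we have $\mu=aw_0\neq0$. For $J\geq1$, the equation $\mu=0$ expresses $\Delta^Jw_J$ locally as a sum of derivatives of measures, of order at most $2J-1$. The derivatives up to that order of a fundamental solution of $\Delta^J$ are locally integrable. By convolution and elliptic regularity, $w_J$ is a locally integrable function. Since $\Gamma$ has Lebesgue measure zero, $w_J=0$, a contradiction.

\item Now let $b\neq0$, and consider a point of $\Gamma_{\mathrm{reg}}$ with $\nu\cdot y\neq0$. In a neighborhood $U$ of this point, $\Gamma$ is a radial graph $\norm y=\rho(\hat y)$. Put
\begin{equation}\label{eq:xi}
\xi(y)\coloneqq\log\frac{\norm y}{\rho(\hat y)},\qquad\eta\coloneqq\frac1{\nu\cdot y}.
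\end{equation}
Since $E\xi=1$, we have $\nabla\xi=\eta\nu$ on $\Gamma\cap U$. Let $\varphi\in C_c^\infty(U)$. On $\Gamma$, all derivatives of $\xi^M\varphi$ of order less than $M$ vanish, and $\partial^\alpha(\xi^M\varphi)=M!\,(\nabla\xi)^\alpha\varphi$ for $\abs\alpha=M$. Hence, on $\Gamma$,
\begin{equation}\label{eq:symbols}
\begin{aligned}
L_j(\xi^M\varphi)&=M!\,(-1)^{N-j}4^{-j}\eta^{2j}\varphi&&\text{if }M=N+j,\\
\nd L_j(\xi^M\varphi)&=M!\,(-1)^{N-j}4^{-j}\eta^{2j+1}\varphi&&\text{if }M=N+j+1.
\end{aligned}
\end{equation}
Suppose that some weight is nonzero in $U$. Let $i$ be the largest such index and $M\coloneqq N+i+1$. Only two terms contribute to $\scp{\mu,\xi^M\varphi}$: the normal derivative in $T_i$ and the last integral in $T_{i+1}$. By \eqref{eq:symbols}, the second is $-1/2$ times the first, so that
\begin{equation}\label{eq:top}
\scp{\mu,\xi^M\varphi}=\frac b2\,M!\,(-1)^{N-i}4^{-i}\int_\Gamma\eta^{2i+1}\varphi\,dw_i.
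\end{equation}
This is nonzero for some $\varphi$.

Thus $\mu=0$ would force all weights to be concentrated on $\set{\nu\cdot y=0}$. If $a\neq0$, this set is empty by assumption, and $K=0$. If $a=0$, then $K$ annihilates every radial $f$, because $\nd u=0$ on this set when $u$ is radial. In both cases the radial part of $K$ vanishes, contrary to Proposition~\ref{prop:filters}.\qedhere
\end{steps}
\end{proof}

\subsection{Exact formulas on hyperbolic hypersurfaces}\label{sec:sufficient}

Every hypersurface that appears in Theorem~\ref{thm:necessary} carries exact formulas. They need no additional filter and no remainder, and they hold in the entire cavity. The hypersurface may be singular or unbounded.

\begin{theorem}\label{thm:sufficient}
Let $\Psi$ be a square-free hyperbolic polynomial of degree $d$, and orient $\nu$ as in Lemma~\ref{lem:hyperbolic}. For all $f\in C_c^\infty(\Omega_\Psi)$ and $x\in\Omega_\Psi$,
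\begin{align}
f(x)&=\frac2{d\,\pi^{(n-1)/2}}\int_{Z_\Psi}\A_{n-2}(\nd u)(y,\norm{x-y}^2)\,d\sigma(y),\label{eq:neumann}\\
f(x)&=\frac4{d\,\pi^{(n-1)/2}}\int_{Z_\Psi}\nu\cdot(y-x)\,\A_{n-1}u(y,\norm{x-y}^2)\,d\sigma(y).\label{eq:dirichlet}
\end{align}
If $Z_\Psi$ is compact and $\nabla\Psi\neq0$ on $Z_\Psi$, then also
\begin{equation}\label{eq:range}
0=\int_{Z_\Psi}\A_{n-2}u(y,\norm{x-y}^2)\,\frac{d\sigma(y)}{\nu\cdot\nabla\Psi(y)}.
\end{equation}
\end{theorem}

For ellipsoids, \eqref{eq:neumann} is the formula of \cite{DreHal20,DreHal21}, and \eqref{eq:dirichlet} is the universal back-projection. The existence of exact Dirichlet formulas on hyperbolic hypersurfaces is due to Palamodov \cite{Pal14}. We include the variant \eqref{eq:dirichlet} because it comes out of the same computation as \eqref{eq:neumann}.

\begin{proof}
\begin{steps}
\item By \eqref{eq:area}, the weights in \eqref{eq:neumann} and \eqref{eq:dirichlet} satisfy \eqref{eq:weight}. Together with \eqref{eq:decay}, this shows that both integrals converge absolutely and are continuous in $x\in\Omega_\Psi$. It therefore suffices to prove the identities after integration against a function $\varphi\in C_c^\infty(\Omega_\Psi)$ of $x$.

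We insert Lemma~\ref{lem:kernel} and substitute $x=v+\zeta/4$, $z=v-\zeta/4$. Then $dx\,dz=2^{-n}dv\,d\zeta$ and $\norm{z-y}^2-\norm{x-y}^2=\zeta\cdot(y-v)$. By convexity, the midpoint $v$ stays in a compact subset of $\Omega_\Psi$. With $F_v(\zeta)\coloneqq\varphi(v+\zeta/4)f(v-\zeta/4)$, put
\[
I_\pm(v)\coloneqq\int_{Z_\Psi}\int_{\R^n}F_v(\zeta)\,\nu\cdot(y-v\pm\zeta/4)\,\kappa^{(n-1)}(\zeta\cdot(y-v))\,d\zeta\,d\sigma(y).
\]
The inner integral is $O\bigl((1+\nu\cdot(y-v))\norm{y-v}^{-n}\bigr)$ uniformly in $v$, so Fubini's theorem applies. The integrals in \eqref{eq:neumann} and \eqref{eq:dirichlet}, tested with $\varphi$, become $2^{1-n}c_n\int I_+\,dv$ and $2^{-n}c_n\int I_-\,dv$. Both formulas will follow from
\begin{equation}\label{eq:I}
I_\pm(v)=d\,(2\pi)^{n-1}\varphi(v)f(v).
\end{equation}

\item Fix $v$. For almost every $\omega$, the polynomial $t\mapsto\Psi(v+t\omega)$ has $d$ simple roots $t_k$. The points $y_k=v+t_k\omega$ cover almost all of $Z_\Psi$ twice, and $\nu\cdot(y_k-v)\,d\sigma=\abs{t_k}^nd\omega$. For $F\in C_c^\infty(\R^n)$ let $F^\sharp(\omega)\coloneqq\int F(\zeta)\kappa^{(n-1)}(\zeta\cdot\omega)\,d\zeta$. This function is even and homogeneous of degree $-n$. Since $\kappa^{(n-1)}$ has Fourier transform $\abs\tau^{n-1}$, Fourier inversion in polar coordinates gives $\int_{\Sp}F^\sharp\,d\omega=2(2\pi)^{n-1}F(0)$. Hence
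\begin{align*}
\int_{Z_\Psi}\nu\cdot(y-v)\,F^\sharp(y-v)\,d\sigma(y)&=d\,(2\pi)^{n-1}F(0),\\
\int_{Z_\Psi}\nu\,F^\sharp(y-v)\,d\sigma(y)&=\frac12\int_{\Sp}F^\sharp(\omega)\sum_{k=1}^d\frac{\nabla\Psi(y_k)}{t_k\,\omega\cdot\nabla\Psi(y_k)}\,d\omega\\
&=-(2\pi)^{n-1}\frac{\nabla\Psi(v)}{\Psi(v)}F(0).
\end{align*}
In the last step we used that the residues of $t\mapsto\nabla\Psi(v+t\omega)/(t\,\Psi(v+t\omega))$ add up to zero, because this function is $O(t^{-2})$ at infinity. We apply the first identity to $F_v$, and the second to the functions $\zeta_iF_v(\zeta)$, which vanish at $0$. This proves \eqref{eq:I}.

\item In the situation of \eqref{eq:range} we have $d\geq2$. We make the same substitutions and use $\kappa^{(n-2)}(ts)=t\abs t^{-n}\kappa^{(n-2)}(s)$. The sum over the roots now becomes $\sum_k1/(\omega\cdot\nabla\Psi(y_k))$. This is the sum of all residues of $t\mapsto1/\Psi(v+t\omega)$, which is zero.\qedhere
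\end{steps}
\end{proof}

\subsection{Convex and connected surfaces}\label{sec:convex}

For the surfaces of practical interest, Theorems~\ref{thm:necessary} and \ref{thm:sufficient} give a short list.

\begin{corollary}\label{cor:list}
Consider Dirichlet or Neumann traces in any dimension $n\geq2$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Let $\Omega\neq\R^n$ be a convex domain, possibly unbounded, and $x\in\Omega$. Then $\partial\Omega$ admits a back-projection formula at $x$ if and only if $\Omega=\set{\Psi<0}$ for a convex polynomial $\Psi$ of degree at most two. These domains are the half-spaces, the slabs, the solid ellipsoids and elliptic paraboloids, and the cylinders over them.
\item Let $\Gamma$ be a compact connected topological hypersurface, with or without boundary, of finite $(n-1)$-dimensional Hausdorff measure. Then $\Gamma$ admits a back-projection formula at $x\notin\Gamma$ if and only if it is an ellipsoid enclosing $x$.
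\end{enumerate}
\end{corollary}

\begin{proof}
A nonconstant convex polynomial of degree at most two with $\Psi(x)<0$ is square-free and hyperbolic with respect to $x$, and its zero set is the smooth boundary of $\set{\Psi<0}$. So both conditions are sufficient by Theorem~\ref{thm:sufficient}. For necessity, let $\Psi$ be the square-free part of the polynomial from Theorem~\ref{thm:necessary}, and let $d$ be its degree.

In case (a), a line through $x$ meets $\partial\Omega$ in at most two points, so $d\leq2$ by Lemma~\ref{lem:hyperbolic}. If $d=1$, then $\partial\Omega$ contains a hyperplane, and $\Omega$ is a half-space or a slab. If $d=2$, normalize $\Psi(x)=-1$. On almost every line through $x$, the two roots of $\Psi$ are the two points of $\partial\Omega$, and they lie on opposite sides of $x$. Hence the quadratic part of $\Psi$ is positive semidefinite. The open convex sets $\Omega$ and $\set{\Psi<0}$ agree on almost every line through $x$, so they coincide.

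In case (b), the convex cavity $\Omega_\Psi$ has a nonempty compact boundary, so it is bounded. Thus $\partial\Omega_\Psi\subset\Gamma$ is a topological $(n-1)$-sphere. It is closed in $\Gamma$, and it is open in $\Gamma$ by invariance of domain (applied after attaching a collar if $\Gamma$ has a boundary). Therefore $\Gamma=\partial\Omega_\Psi$, and (a) applies.
\end{proof}

\subsection{Mixed traces on convex domains}\label{sec:mixed}

The mixed formulas of \cite{DreHal20,DreHal22} are restricted to balls. We now show that no other ellipsoid can be reached, whatever weights and filters are used.

\begin{theorem}\label{thm:mixed}
Let $\Omega\subset\R^n$ be a bounded convex domain with smooth boundary, $x\in\Omega$ and $ab\neq0$. Then $\partial\Omega$ admits a back-projection formula at $x$ for the data $u_{a,b}$ if and only if $\Omega$ is a ball.
\end{theorem}

The obstruction is that the unit normal of any other ellipsoid involves an irrational square root.

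\begin{lemma}\label{lem:irrational}
Let $\Gamma=\set{\sum_ke_ky_k^2=1}$ with $e_k>0$, let $q(y)\coloneqq\sum_ke_k^2y_k^2$, and let $x$ lie inside $\Gamma$. If $\sqrt q$ is a rational function of $y$ and $\norm{y-x}$ on $\Gamma$, then $\Gamma$ is a sphere.
\end{lemma}

\begin{proof}
Let $X\subset\C^n$ be the complex quadric with the same equation. It is smooth and irreducible, and $\Gamma$ is Zariski dense in it. Let $\mathbb K$ be its field of rational functions and $q_x(y)\coloneqq\sum_k(y_k-x_k)^2$. By assumption, $\sqrt q=\alpha+\beta\sqrt{q_x}$ on $\Gamma$ with $\alpha,\beta\in\mathbb K$. If $\sqrt{q_x}\in\mathbb K$, we may take $\beta=0$. Otherwise squaring gives $\alpha\beta=0$. So $q$ or $qq_x$ is a square in $\mathbb K$.

Suppose that $e_1\neq e_2$, and choose $y^*=(y_1,y_2,0,\dots,0)\in\C^n$ with
\[
y_1^2=\frac{e_2}{e_1(e_2-e_1)},\qquad y_2^2=-\frac{e_1}{e_2(e_2-e_1)}.
\]
Then $\pm y^*\in X$ and $q(\pm y^*)=0$. The vectors $(e_1^2y_1,e_2^2y_2)$ and $(e_1y_1,e_2y_2)$ are independent, so $q|_X$ vanishes exactly to first order at $\pm y^*$. Thus $q$ is not a square, and $qq_x$ can be a square only if $q_x(y^*)=q_x(-y^*)=0$. This is impossible, because $q_x(y^*)+q_x(-y^*)=2(1/e_1+1/e_2+\norm x^2)>0$.
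\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mixed}]
On a sphere $\nu\cdot\nabla\Psi$ is constant, so a linear combination of \eqref{eq:neumann} and \eqref{eq:range} is an exact formula for $u_{a,b}$. It is the formula of \cite{DreHal20,DreHal22}.

Conversely, suppose that $\Gamma=\partial\Omega$ admits a formula at $x=0$. Since $\nu\cdot y>0$ on $\Gamma$, Theorem~\ref{thm:necessary} applies, and we keep the notation of its proof, with $N=J+1$. The proof of Corollary~\ref{cor:list}(a) shows that $\Gamma$ is an ellipsoid. It also shows that the polynomial in \eqref{eq:cauchy} is a power of the irreducible quadratic $\Psi_0$ that defines $\Gamma$, normalized by $\Psi_0(0)=1$. The functions $\rho$, $\xi$ and $\eta$ in \eqref{eq:xi} are now defined globally. We identify $\Gamma$ with $\Sp$ through $y=\rho(\omega)\omega$.

Let $\F$ be the field of all complex rational expressions in the real-analytic functions $\omega_1,\dots,\omega_n,\rho$ on $\Sp$, and let $\F_0$ be the ring of its smooth elements. Since $\rho$ is algebraic, both are stable under the rotation vector fields on $\Sp$. The components of $\eta\nu=\nabla\Psi_0/(y\cdot\nabla\Psi_0)$ belong to $\F_0$, and hence so does $\eta^2$. We will prove that $\eta\in\F$. Then $\norm{\nabla\Psi_0}$ is a rational function of $y$ and $\norm y$ on $\Gamma$, and Lemma~\ref{lem:irrational}, applied in principal axes, finishes the proof.
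\begin{steps}
\item Call a distribution \emph{rational} if it is a finite sum of functionals
\[
\psi\mapsto\int_{\Sp}c_i(\omega)\,(E^i\psi)(\rho(\omega)\omega)\,d\omega,\qquad c_i\in\F_0.
\]
If $T$ is rational, then $\varphi\mapsto\scp{T,\xi^M\varphi(\hat y)}$ and $\varphi\mapsto\scp{T,\norm y^M\varphi(\hat y)}$ have densities in $\F_0$ for all integers $M\geq0$. Also, $\psi\mapsto\scp{T,L\psi}$ is rational for each differential operator $L$ with polynomial coefficients. Indeed, in the coordinates $(\omega,\xi)$ we have $y=e^\xi\rho\omega$ and $E=\partial_\xi$, and each $e^\xi\partial_{y_k}$ is a combination of $\partial_\xi$ and rotation fields with coefficients in $\F_0$. It remains to integrate by parts on $\Sp$.

The distribution $\mu$ is rational. To see this, note that
\[
\zeta^2\Psi_0(\omega/\zeta)=\bigl(\zeta-1/\rho(\omega)\bigr)\bigl(\zeta+1/\rho(-\omega)\bigr).
\]
The two roots are distinct, and both belong to $\F_0$ because their sum is linear in $\omega$. So the Laurent coefficients of the right-hand side of \eqref{eq:cauchy} at $\zeta=1/\rho(\omega)$ lie in $\F_0$, and the order of this pole is bounded. On $s>0$, therefore, $g_\omega$ is a finite combination of derivatives of $\delta(s-1/\rho(\omega))$ with coefficients in $\F_0$. By \eqref{eq:g}, $\mu$ is rational.

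\item Write $w_j=\eta v_j$ with measures $v_j$ on $\Sp$, and identify a measure with its density when it has one. Then
\[
\scp{T_j,\psi}=\int(a\eta\psi+b\,\eta\nu\cdot\nabla\psi)\,dv_j+2b\int\psi\,dv_{j-1}.
\]
By \eqref{eq:top} with $i=J$ we have $\eta^{2J+2}v_J\in\F_0$. Hence $v_J\in\F_0\setminus\set0$. It follows that $T_{J+1}$ and the term of $T_J$ containing $\nabla\psi$ are rational. Subtracting their contributions from $\mu$ leaves the rational distribution
\[
\scp{\mu',\psi}\coloneqq\int L_J\psi\,d\tau+\sum_{j<J}\scp{T_j,L_j\psi},\qquad\tau\coloneqq a\eta v_J+2bv_{J-1}.
\]

\item We test $\mu'$ with $\xi^{2J+1}\varphi(\hat y)$. By \eqref{eq:symbols}, the result is
\[
(2J+1)!\,4^{-J}\int\eta^{2J}\varphi\,(4b\,dv_{J-1}-d\tau).
\]
Thus $\tau_1\coloneqq\tau-4bv_{J-1}$ belongs to $\F_0$, and
\begin{equation}\label{eq:tau}
\tau=2a\eta v_J-\tau_1.
\end{equation}
If $J=0$, then $v_{-1}=0$ and $\tau_1=a\eta v_0$, so $\eta\in\F$.

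\item If $J\geq1$, we also test $\mu'$ with $\psi=\norm y^{J-1}\varphi(\hat y)$. For $j<J$ the operator $L_j$ contains the factor $J-1-E$, so $L_j\psi=0$. Furthermore, $L_J\psi=4^{-J}\norm y^{-J-1}D\varphi$, where $D$ is a monic polynomial of degree $J$ in the Laplace--Beltrami operator of $\Sp$. Hence $D(\rho^{-J-1}\tau)\in\F$. By \eqref{eq:tau}, the function
\[
F\coloneqq\rho^{-J-1}\eta v_J\in\eta\F\setminus\set0
\]
satisfies $DF\in\F$. Since $\eta^2\in\F$, the space $\eta\F$ is stable under the rotation fields, so $DF\in\eta\F$ as well. If $DF\neq0$, this gives $\eta\in\F$. If $DF=0$, then $F$ is a finite sum of spherical harmonics. In that case $F\in\F$, and again $\eta\in\F$.\qedhere
\end{steps}
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{A curve with a non-convex component}

In the plane, let $\Psi(y)=(y_1^2+4y_2^2-4)(4y_1^2+y_2^2-4)-1$. On a line through $0$ it has the form $(\alpha t^2-4)(\beta t^2-4)-1$ with $\alpha,\beta>0$, which has four distinct real roots. So $Z_\Psi$ consists of two nested analytic ovals. The outer one is not convex: it passes through $(1,1)$, but meets both axes at a distance greater than $2$ from the origin. For $f$ supported inside the inner oval and $x$ in the same region, \eqref{eq:neumann} reads
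\[
f(x)=\frac1{2\pi}\int_{Z_\Psi}\int_{\norm{x-y}}^\infty\frac{\nd u(y,t)}{\sqrt{t^2-\norm{x-y}^2}}\,dt\,d\sigma(y).
\]
By Corollary~\ref{cor:list}(b), neither oval by itself admits a back-projection formula at any point, although the inner one is analytic, convex and encloses the support of $f$.

\subsection{Common detector geometries}

By Corollary~\ref{cor:list}, no formula \eqref{eq:formula} for Dirichlet or Neumann traces exists on a circular arc, a spherical cap, a finite cylinder, or the surface of a convex polytope. The same is true for one sheet of a two-sheeted hyperboloid and a point on its convex side. Both sheets together do admit the formulas of Theorem~\ref{thm:sufficient}.

This is consistent with Kunyansky's formulas for certain polygons and polyhedra \cite{Kun11}. There the data are replicated by reflections, so each signal is evaluated at several travel times. On the edges some of these times coincide with $\norm{x-y}$, and the additional terms are not covered by Remark~\ref{rem:scope}(c).

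\section{Conclusion and Outlook}

We have shown that exact filtered back-projection, in the sense of Definition~\ref{def:formula}, is possible for Dirichlet and Neumann traces on every hyperbolic algebraic hypersurface, and that any detector set satisfying \eqref{eq:finite} on which it is possible contains such a hypersurface. Among compact connected surfaces only ellipsoids remain. For mixed traces on bounded smooth convex domains only balls remain. The obstruction appears already at one point and modulo smooth kernels. On other surfaces, exact methods such as time reversal or series expansions thus cannot be reduced to finitely many filters followed by weighted back-projection.

Three extensions are not covered by our proofs. The first concerns filters of nonzero phase in even dimensions, which do not act on $f$ by a radial convolution. The second concerns general filters that vary in time. The third concerns formulas with several travel times per detector that meet $\norm{x-y}$, as in \cite{Kun11}. It would be interesting to know whether any of these allows a smooth connected closed surface other than an ellipsoid.

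\begin{thebibliography}{99}\small

\bibitem{AgrKun23} M.~Agranovsky and L.~Kunyansky, On the exactness of the universal backprojection formula for the spherical means Radon transform, \emph{Inverse Problems} 39 (2023); arXiv:2207.08262.

\bibitem{Arn85} V.~I.~Arnold, On the Newtonian potential of hyperbolic layers, \emph{Selecta Math. Soviet.} 4 (1985), 103--106.

\bibitem{Bom21a} J.~Boman, A hypersurface containing the support of a Radon transform must be an ellipsoid. I: The symmetric case, \emph{J. Geom. Anal.} 31 (2021), 2726--2741.

\bibitem{Bom21b} J.~Boman, A hypersurface containing the support of a Radon transform must be an ellipsoid. II: The general case, \emph{J. Inverse Ill-Posed Probl.} 29 (2021), 351--367.

\bibitem{DreHal20} F.~Dreier and M.~Haltmeier, Explicit inversion formulas for the two-dimensional wave equation from Neumann traces, \emph{SIAM J. Imaging Sci.} 13 (2020); arXiv:1905.03460.

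\bibitem{DreHal21} F.~Dreier and M.~Haltmeier, Recovering the initial data of the wave equation from Neumann traces, \emph{SIAM J. Math. Anal.} 53 (2021); arXiv:2008.11043.

\bibitem{DreHal22} F.~Dreier and M.~Haltmeier, Photoacoustic inversion formulas using mixed data on finite time intervals, arXiv:2111.02262.

\bibitem{FinHalRak07} D.~Finch, M.~Haltmeier and Rakesh, Inversion of spherical means and the wave equation in even dimensions, \emph{SIAM J. Appl. Math.} 68 (2007), 392--412.

\bibitem{FinPatRak04} D.~Finch, S.~K.~Patch and Rakesh, Determining a function from its mean values over a family of spheres, \emph{SIAM J. Math. Anal.} 35 (2004), 1213--1240.

\bibitem{Gar59} L.~G\aa rding, An inequality for hyperbolic polynomials, \emph{J. Math. Mech.} 8 (1959), 957--965.

\bibitem{Hal14} M.~Haltmeier, Universal inversion formulas for recovering a function from spherical means, \emph{SIAM J. Math. Anal.} 46 (2014), 214--232.

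\bibitem{HalPer15} M.~Haltmeier and S.~Pereverzyev Jr., The universal back-projection formula for spherical means and the wave equation on certain quadric hypersurfaces, \emph{J. Math. Anal. Appl.} 429 (2015), 366--382.

\bibitem{Hor90} L.~H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, 2nd ed., Springer, 1990.

\bibitem{KolMerYas17} A.~Koldobsky, A.~Merkurjev and V.~Yaskin, On polynomially integrable convex bodies, \emph{Adv. Math.} 320 (2017), 876--886.

\bibitem{KucKun08} P.~Kuchment and L.~Kunyansky, Mathematics of thermoacoustic tomography, \emph{European J. Appl. Math.} 19 (2008), 191--224.

\bibitem{Kun07} L.~Kunyansky, Explicit inversion formulae for the spherical mean Radon transform, \emph{Inverse Problems} 23 (2007), 373--383.

\bibitem{Kun11} L.~Kunyansky, Reconstruction of a function from its spherical (circular) means with the centers lying on the surface of certain polygons and polyhedra, \emph{Inverse Problems} 27 (2011), 025012.

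\bibitem{Nat12} F.~Natterer, Photo-acoustic inversion in convex domains, \emph{Inverse Probl. Imaging} 6 (2012), 315--320.

\bibitem{Ngu13} L.~V.~Nguyen, Inverting spherical Radon transform by a closed-form formula: a microlocal analytic point of view, arXiv:1307.2634.

\bibitem{Pal12} V.~P.~Palamodov, A uniform reconstruction formula in integral geometry, \emph{Inverse Problems} 28 (2012); arXiv:1111.6514.

\bibitem{Pal14} V.~P.~Palamodov, Time reversal in photoacoustic tomography and levitation in a cavity, \emph{Inverse Problems} 30 (2014); arXiv:1405.6283.

\bibitem{Sal14} Y.~Salman, An inversion formula for the spherical mean transform with data on an ellipsoid in two and three dimensions, \emph{J. Math. Anal. Appl.} 420 (2014); arXiv:1208.5739.

\bibitem{XuWan05} M.~Xu and L.~V.~Wang, Universal back-projection algorithm for photoacoustic computed tomography, \emph{Phys. Rev. E} 71 (2005), 016706.

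\end{thebibliography}

\end{document}
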